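# A short proof that positive modal formulas are characterised by finitely many examples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ten Cate and Koudijs proved that every modal formula built from variables using $\wedge,\vee,\Box,\Diamond$ is determined, among all such formulas, by finitely many finite examples. We give a self-contained proof of less than a page. Cut a model off at depth $n$, and continue it once with a world where every formula is false and once with a world where every formula is true. The two resulting models bound the truth value of every formula from below and above, and both bounds are exact for formulas of depth less than $n$. The theorem follows in one line.

## 1. The theorem and previous work

Fix a finite set $P$ of variables. Let $\mathcal L=\mathcal L^+_{\Box,\Diamond,\wedge,\vee}[P]$ be the set of formulas generated by

$$\psi::=p\mid\psi\wedge\psi\mid\psi\vee\psi\mid\Box\psi\mid\Diamond\psi\qquad(p\in P).$$

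The *depth* $d(\psi)$ is the maximal nesting of $\Box$ and $\Diamond$ in $\psi$.

A Kripke model assigns to each of its worlds $s$ a valuation $V(s)\subseteq P$ and a set $R(s)$ of successors. We write $\psi(s)\in\{0,1\}$ for the truth value of $\psi$ at $s$. Thus $p(s)=1$ iff $p\in V(s)$, the connectives $\wedge$ and $\vee$ are minimum and maximum, and

$$(\Box\psi)(s)=\min_{t\in R(s)}\psi(t),\qquad(\Diamond\psi)(s)=\max_{t\in R(s)}\psi(t),$$

where $\min\emptyset=1$ and $\max\emptyset=0$. Two formulas are *equivalent* if they agree at every world of every model, finite or infinite.

An *example* is a finite model with a distinguished world. A formula *fits* a pair $(E^+,E^-)$ of sets of examples if it is true in every member of $E^+$ and false in every member of $E^-$. A *finite characterisation* of $\varphi\in\mathcal L$ is a pair of finite sets of examples such that $\varphi$ fits it and every $\psi\in\mathcal L$ that fits it is equivalent to $\varphi$.

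**Theorem 1** (ten Cate and Koudijs). *For every finite $P$, every $\varphi\in\mathcal L$ has a finite characterisation, and one can be computed from $\varphi$ and $P$.*

**Previous work.** This is the main theorem of [1]. Full proofs appear in Koudijs's thesis [2] and in the journal version [3, Section 4]. The known argument has three parts:

1. It introduces *weak simulations*, a variant of the simulations of Kurtonina and de Rijke [6].
2. It proves that $\mathcal L$ is preserved under weak simulations.
3. It constructs, for each formula, a finite duality in the category of pointed models and weak simulations, following the approach of [7] to schema mappings.

The journal version also shows that the theorem fails if either $\top$ or $\bot$ is added, and that characterisations must have non-elementary size in the worst case. Later work on description logics [4] quotes Theorem 1 from [3]; see also the recent survey [5]. I know of no other proof.

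**What is new.** The contribution of this note is a direct proof. It uses no simulations, dualities or normal forms, and it relies on no outside result, not even the finite model property. Its one lemma is a routine induction, comparable to part 2 above. Parts 1 and 3 are replaced by two short recursive definitions that do not mention formulas.

We prove the following more explicit statement, in which a single model serves for all formulas of a given depth.

**Theorem 2.** *For each $n$ there is a finite model $U_n$, computable from $n$ and $P$, with the following property. If $\varphi,\psi\in\mathcal L$ agree at every world of $U_n$, and $d(\varphi)<n$, then $\varphi$ and $\psi$ are equivalent.*

The depth of $\psi$ is not restricted.

**Sources of the ingredients.** The two one-point loops used below come from [1], where they are the weakly initial and weakly final objects. Cutting an unravelled model at a finite depth is standard [8, Chapter 2]. Coding the result by nested finite sets is familiar from Fine's normal forms [9] and from the finite approximants of Abramsky [10]. Examples that depend only on bounds such as the depth are used in [4, Section 3.1] for a different language, which has no disjunction.

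## 2. The proof

**The model.** Take two symbols $\mathbf 0,\mathbf 1$ that are not pairs, and define finite sets

$$U_0=\{\mathbf 0,\mathbf 1\},\qquad U_{k+1}=U_k\cup\{(A,X):A\subseteq P,\ X\subseteq U_k\}.$$

Fix $n$, and make $U_n$ into a model as follows.

| world | valuation | successors |
|:-:|:-:|:-:|
| $\mathbf 0$ | $\emptyset$ | $\{\mathbf 0\}$ |
| $\mathbf 1$ | $P$ | $\{\mathbf 1\}$ |
| $(A,X)$ | $A$ | $X$ |

At a world whose only successor is itself, $\Box$ and $\Diamond$ do not change truth values. All variables are false at $\mathbf 0$ and true at $\mathbf 1$, and $\wedge,\vee$ preserve this. Hence

$$\psi(\mathbf 0)=0\quad\text{and}\quad\psi(\mathbf 1)=1\qquad\text{for all }\psi\in\mathcal L.\tag{1}$$

**Truncations.** For a world $s$ of an arbitrary model and $0\le k\le n$, define worlds $s_k^-,s_k^+\in U_k\subseteq U_n$ by

$$s_0^-=\mathbf 0,\qquad s_0^+=\mathbf 1,\qquad s_k^\pm=\bigl(V(s),\ \{t_{k-1}^\pm:t\in R(s)\}\bigr)\quad(k\ge1).$$

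Informally, we copy the first $k$ levels of the model, starting from $s$, and replace everything beyond them by $\mathbf 0$ or by $\mathbf 1$.

**Lemma 3.** *For every $\psi\in\mathcal L$, every world $s$ and every $k\le n$,*

$$\psi(s_k^-)\le\psi(s)\le\psi(s_k^+).$$

*If $d(\psi)<k$, both inequalities are equalities.*

*Proof.* We use induction on $\psi$, for all $s$ and $k$ at once. If $k=0$, then by (1) the inequalities read $0\le\psi(s)\le1$, and no equality is claimed. So let $k\ge1$.

If $\psi$ is a variable, the three values are equal, because the three worlds have the same valuation.

If $\psi$ is $\chi\wedge\chi'$ or $\chi\vee\chi'$, take the minimum or maximum of the inequalities for $\chi$ and $\chi'$. When $d(\psi)<k$, both subformulas have depth less than $k$, so these are equalities.

If $\psi=\Diamond\chi$, the three values are

$$\max_{t\in R(s)}\chi(t_{k-1}^-),\qquad\max_{t\in R(s)}\chi(t),\qquad\max_{t\in R(s)}\chi(t_{k-1}^+).$$

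The induction hypothesis gives the required inequalities term by term. When $d(\psi)<k$, we have $d(\chi)<k-1$, so it gives equalities term by term. For $\psi=\Box\chi$, replace $\max$ by $\min$. ∎

*Proof of Theorem 2.* Suppose that $\varphi$ and $\psi$ agree on $U_n$ and that $d(\varphi)<n$. For every world $s$ of every model, Lemma 3 gives

$$\varphi(s)=\varphi(s_n^-)=\psi(s_n^-)\ \le\ \psi(s)\ \le\ \psi(s_n^+)=\varphi(s_n^+)=\varphi(s).$$

Hence $\psi(s)=\varphi(s)$. ∎

*Proof of Theorem 1.* Let $n=d(\varphi)+1$ and put

$$E^+=\{(U_n,u):\varphi(u)=1\},\qquad E^-=\{(U_n,u):\varphi(u)=0\}.$$

These are finite sets of examples, computed by evaluating $\varphi$ in $U_n$. A formula fits them exactly when it agrees with $\varphi$ on $U_n$. So $\varphi$ fits, and by Theorem 2 every fitting $\psi\in\mathcal L$ is equivalent to $\varphi$. ∎

This completes the proof. The absence of $\top$ and $\bot$ was used only in (1).

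## 3. Complements

This section is not needed for Theorem 1. It shows that the short proof also yields the duality and the variants discussed in [1], and that it costs nothing in the number of examples. Throughout, $n=d(\varphi)+1$.

### 3.1 The number of examples

We have $|U_{k+1}|=2+2^{|P|+|U_k|}$. This growth is non-elementary, which is unavoidable by [3]. A particular formula may need far fewer examples, but these can always be found inside $U_n$.

**Corollary 4.** *Among the finite characterisations of $\varphi$ with the fewest examples, there is one whose examples all have the form $(U_n,u)$.*

*Proof.* Take a characterisation with the fewest examples. Replace each positive example $(M,s)$ by $(U_n,s_n^-)$ and each negative example $(M,s)$ by $(U_n,s_n^+)$. This does not increase the number of examples. By the equalities in Lemma 3, $\varphi$ fits the new pair. By the inequalities, every $\psi\in\mathcal L$ that fits the new pair also fits the old one, and so is equivalent to $\varphi$. ∎

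### 3.2 The weak-simulation duality

A *weak simulation* [1] is a relation $Z$ between two models such that, whenever $tZt'$:

- $V(t)\subseteq V(t')$;
- each $u\in R(t)$ is bisimilar to $\mathbf 0$ or satisfies $uZu'$ for some $u'\in R(t')$;
- each $u'\in R(t')$ is bisimilar to $\mathbf 1$ or satisfies $uZu'$ for some $u\in R(t)$.

If $tZt'$ for such a relation, then $t'$ *weakly simulates* $t$. The central step of the original proof is to construct examples with the following property. Ours have it too.

**Corollary 5.** *Let $(E^+,E^-)$ be as in the proof of Theorem 1. Every pointed model satisfying $\varphi$ weakly simulates a member of $E^+$. Every pointed model falsifying $\varphi$ is weakly simulated by a member of $E^-$.*

*Proof.* For any model $M$, the relation $\{(t_k^-,t):t\in M,\ k\le n\}$ is a weak simulation. For $k\ge1$, the valuations coincide and the successors match by the definition of $t_k^-$. For $k=0$, the valuation of $\mathbf 0$ is empty, its only successor is $\mathbf 0$, and each $u\in R(t)$ is matched by $u_0^-=\mathbf 0$. Symmetrically, $\{(t,t_k^+):t\in M,\ k\le n\}$ is a weak simulation.

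Thus each $s\in M$ weakly simulates $s_n^-$ and is weakly simulated by $s_n^+$. By Lemma 3, $\varphi$ has the same value at all three worlds. ∎

### 3.3 Variants

Theorems 1 and 2 also hold in the following settings.

**Negative and uniform formulas.** Fix $N\subseteq P$, and build formulas from the literals $\neg p$ for $p\in N$ and $p$ for $p\in P\setminus N$. Give $\mathbf 0$ the valuation $N$ and $\mathbf 1$ the valuation $P\setminus N$. Every permitted literal is then false at $\mathbf 0$ and true at $\mathbf 1$. So (1) holds, and the rest of the proof is unchanged.

**Several modalities.** Given relations $R_1,\dots,R_m$, use tuples $(A,X_1,\dots,X_m)$ in place of pairs, with $X_i$ as the set of $R_i$-successors. Give $\mathbf 0$ and $\mathbf 1$ a loop for each relation. Let $s_k^\pm$ have components $A=V(s)$ and $X_i=\{t_{k-1}^\pm:t\in R_i(s)\}$. The modal step of Lemma 3 then applies to each relation separately.

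**Serial or reflexive models.** Here the examples must belong to the class in question, and equivalence is taken over that class.

For serial models, in which every world has a successor, allow only nonempty $X$ in the definition of $U_{k+1}$. The resulting model is serial and contains the truncations of all worlds of serial models, so the proof is unchanged.

For reflexive models, add a loop at every world of $U_n$. In the modal step of Lemma 3, the two outer maxima or minima gain the terms $\chi(s_k^-)$ and $\chi(s_k^+)$. The middle one already contains $\chi(s)$, because $s\in R(s)$. The induction hypothesis for $\chi$ at $s$ and $k$ compares these three terms, with equality if $d(\psi)<k$. The rest of the proof is unchanged.
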